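\documentclass[notitlepage,letterpaper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2cm]{geometry}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\adj}{\operatorname{adj}}

\begin{document}

\title{Karmarkar tensor condition and its dynamic solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the Karmarkar scalar condition to space-times with no symmetry, and use it to find in closed form all shear-free, irrotational, adiabatic fluids of embedding class I with non-zero density. For spheres we also obtain the general adiabatic geodesic solution. Both families contain regular, inhomogeneous, collapsing stars matched to the Schwarzschild vacuum, which disproves the conjecture of Ospino and N\'u\~nez even for bounded configurations. We prove a corrected version: an adiabatic Karmarkar star which is isotropic, conformally flat or of vanishing complexity has uniform density. Finally, for shear-free dissipative spheres we give the general solution in three cases where particular solutions were known, and show that analytic isotropic models are generically determined by three free functions at the centre.
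\end{abstract}

\section{Introduction}
Exact models of gravitational collapse are much scarcer than exact models of equilibrium. A restriction which reduces the static Einstein equations to a quadrature usually leaves a nonlinear partial differential equation once the matter is allowed to move.

The Karmarkar condition \cite{Karmarkar} is a good example. It expresses that a spherical space-time is of class I, that is, locally a hypersurface of a flat five-dimensional space. Its static version is fully integrated and has produced a long list of anisotropic stars. It becomes very restrictive when combined with conformal flatness or vanishing complexity \cite{Ratanpal,Chanda}. Perfect fluids of class I were studied in \cite{Stephani,Barnes,GuptaGupta} and are reviewed in \cite[Ch.~37]{Exact}.

Less is known about moving anisotropic fluids. Naidu, Govender and Maharaj \cite{Naidu} found a radiating solution by separation of variables, and Jaryal \cite{Jaryal} extended it. Ospino and N\'u\~nez \cite{ON} reduced the condition to a relation among structure scalars,
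\begin{equation}\label{ON}
Y_0X_1+(X_0+X_1)Y_1=-3Z^2 ,
\end{equation}
from which they derived the general static sphere and two radiating families. Later, Lie symmetries provided group-invariant solutions for conformally flat, shear-free and geodesic spheres \cite{PBG,Maharaj}. These are all particular solutions, and they assume spherical symmetry.

Reference \cite{ON} also proposes a conjecture: for adiabatic spheres, adding any further simplifying assumption to (\ref{ON}) leaves only the homogeneous Schwarzschild solution. The Friedmann and Kohler--Chao \cite{KohlerChao} metrics are known exceptions to a literal reading. The substantial question is whether a \emph{bounded} star is forced to have uniform density.

In this paper we answer that question and replace particular solutions by general ones. Section \ref{Formalism} fixes the formalism. In section \ref{Main} we remove the symmetry assumption from (\ref{ON}), and solve the static and shear-free adiabatic problems without it. We then treat adiabatic stars and dissipative spheres. The last section collects the conclusions and their limits.

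\section{The structure scalars and the general formalism}\label{Formalism}
All fields are smooth, and all results are local except those about stars. The signature is $(-,+,+,+)$, and de Sitter space has positive curvature.

\subsection{The tetrad and the splitting of the Riemann tensor}
Let $e_0=V,e_1,e_2,e_3$ be an orthonormal tetrad, where $V$ is the fluid velocity. Indices $a,b,c,d$ run from $0$ to $3$, and $i,j,\dots$ from $1$ to $3$. The orthogonal splitting \cite{Herrera09} arranges the Riemann tensor in three $3\times3$ matrices,
\begin{equation}
\mathbf X_{ij}=\tfrac14\varepsilon_{ikl}\varepsilon_{jmn}R_{klmn},\qquad
\mathbf Y_{ij}=R_{i0j0},\qquad
\mathbf Z_{ij}=\tfrac12\varepsilon_{ikl}R_{klj0}.
\end{equation}
The first two are symmetric and the third is trace-free. By the Einstein equations, $X_0=\operatorname{tr}\mathbf X=8\pi\rho$ and $Y_0=\operatorname{tr}\mathbf Y=4\pi(\rho+3P)$, while the skew part of $\mathbf Z$ is proportional to the dual of the heat flux. We call the fluid adiabatic when this flux vanishes. The stresses may be anisotropic.

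\subsection{Projections of the Riemann tensor for spheres}
For the line element
\begin{equation}\label{sph}
\dd s^2=-A^2\dd t^2+B^2\dd r^2+R^2\dd\Omega^2
\end{equation}
we write $f^\bullet=\dot f/A$ and $f^\dag=f'/B$, and set $a_1=A^\dag/A$, $J=R^\dag/R$, $\sigma_1=B^\bullet/B$ and $\sigma_2=R^\bullet/R$. With $e_1$ radial,
\begin{equation}\label{diag}
\mathbf X=\operatorname{diag}(k,\,k-X_1,\,k-X_1),\qquad \mathbf Y=\operatorname{diag}(Y_1-h,\,-h,\,-h),
\end{equation}
and the only entries of $\mathbf Z$ are $\mathbf Z_{23}=-\mathbf Z_{32}=\pm Z$. Here $3k=X_0+2X_1$ and $3h=Y_1-Y_0$. These scalars are given by \cite{ON}
\begin{align}
k&=R^{-2}+\sigma_2^2-J^2, & k-X_1&=\sigma_1\sigma_2-J^\dag-J^2,\label{eqX}\\
h&=\sigma_2^\bullet+\sigma_2^2-a_1J, & h-Y_1&=\sigma_1^\bullet+\sigma_1^2-a_1^\dag-a_1^2,\label{eqY}\\
-Z&=\sigma_2^\dag+J(\sigma_2-\sigma_1), & -Z&=J^\bullet+J\sigma_2-a_1\sigma_2.\label{eqZ}
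\end{align}
The Misner--Sharp mass is $m=kR^3/2$. The density, the pressures and the Weyl scalar $\mathcal E$ are
\begin{equation}\label{phys}
8\pi\rho=3k-2X_1,\quad 8\pi P_r=-k-2h,\quad 8\pi(P_r-P_\perp)=-X_1-Y_1,\quad 2\mathcal E=Y_1-X_1 .
\end{equation}
Thus isotropy, vanishing complexity \cite{Herrera18} and conformal flatness are the cases $c=-1,0,1$ of
\begin{equation}\label{cfam}
Y_1=cX_1,\qquad c\ \text{constant}.
\end{equation}
When $Z=0$ we shall also use two Bianchi identities \cite{ON},
\begin{equation}\label{Bianchi}
k^\dag=-2JX_1,\qquad k^\bullet=2(h-k)\sigma_2 .
\end{equation}

\section{Karmarkar condition}\label{Main}
A space-time is locally a hypersurface of the flat space $\mathbb E^5$ of signature $(-,+,+,+,\epsilon)$, with $\epsilon=\pm1$, if and only if some symmetric tensor satisfies the Gauss and Codazzi equations \cite[Ch.~37]{Exact}
\begin{equation}\label{GC}
R_{abcd}=\epsilon(b_{ac}b_{bd}-b_{ad}b_{bc}),\qquad b_{a[b;c]}=0 .
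\end{equation}

\subsection{Tensor Karmarkar conditions}
Put $\mathbf b=(b_{ij})$, $v_i=b_{0i}$ and $\hat v_{ij}=\varepsilon_{ijl}v_l$, and let $\adj$ denote the adjugate matrix. The Gauss equation splits into
\begin{equation}\label{split}
\mathbf X=\epsilon\adj\mathbf b,\qquad \mathbf Z=\epsilon\,\hat v\,\mathbf b,\qquad \mathbf Y=\epsilon(b_{00}\mathbf b-vv^T).
\end{equation}
For $p=(\adj\mathbf b)v$ we have $\mathbf b\hat v\mathbf b=\hat p$, so $\mathbf Z^2=\hat v\hat p=pv^T-(v^Tp)\mathbf 1$. Also $\mathbf{XY}=b_{00}(\det\mathbf b)\mathbf 1-pv^T$ and $\mathbf{ZX}=(\det\mathbf b)\hat v$. Therefore
\begin{equation}\label{tensor}
\mathbf{XY}+\mathbf Z^2=\Phi\,\mathbf 1,\qquad \mathbf{ZX}+(\mathbf{ZX})^T=0,
\end{equation}
with $\Phi=b_{00}\det\mathbf b-v^Tp=\det(b_{ab})$.

Conversely, suppose that (\ref{tensor}) holds for some function $\Phi$ and that $\det\mathbf X\neq0$. The choice
\[
\epsilon=\operatorname{sgn}\det\mathbf X,\qquad \mathbf b=|\det\mathbf X|^{1/2}\,\mathbf X^{-1}
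\]
solves the first equation in (\ref{split}). Since $\mathbf{ZX}$ is skew, it equals $(\det\mathbf b)\hat v$ for a unique $v$, and this solves the second. Finally $\mathbf Y=\mathbf X^{-1}(\Phi\mathbf 1-\mathbf Z^2)=(\Phi+v^Tp)\mathbf X^{-1}-\epsilon vv^T$, which is the third for a unique $b_{00}$.

Where $\Phi\neq0$ the Codazzi equation follows, as in Thomas's theorem \cite{Thomas}. Indeed, the one-forms $\theta_a=b(e_a,\cdot)$ are then a basis. Let $C_a$ be their covariant exterior derivatives. The Bianchi identity reads $C_a\wedge\theta_b=C_b\wedge\theta_a$. Contracting the index $a$ with any vector $s$ and multiplying by $\theta_s$ gives $C_s\wedge\theta_s\wedge\theta_b=0$ for all $b$, so $C_s\wedge\theta_s=0$. By polarization $C_a\wedge\theta_b=0$. Hence $C_a=0$, which is the Codazzi equation, and it extends by continuity to the closure of $\{\Phi\neq0\}$.

\medskip\noindent\textbf{Result 1.} \emph{Every class I space-time satisfies (\ref{tensor}). If $\det\mathbf X\neq0$, and $\Phi\ne0$ on a dense set, then (\ref{tensor}) is also sufficient.}\medskip

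This is a three-plus-one form of classical material: necessity corresponds to Collinson's quadratic identity \cite{Collinson}, and criteria for non-degenerate Riemannian curvature go back to \cite{Thomas,Vilms}. It is the starting point for the integrations below.

For a sphere $\mathbf{ZX}$ is always skew, and by (\ref{diag}) the conditions (\ref{tensor}) reduce to
\begin{equation}\label{K}
kY_1=hX_1-Z^2,
\end{equation}
which is (\ref{ON}). In this case it is known to be sufficient for class I wherever $k\neq0$ \cite{Karmarkar,PandeySharma}.

\subsection{The static and shear-free adiabatic cases}\label{SF}
We shall find all class I fluids which are shear-free, irrotational and adiabatic. We assume no symmetry, only that $\mathbf X\neq0$, which holds whenever $\rho\neq0$. The method combines the light-cone model of conformal geometry with the parallel transport used for partial tubes in Riemannian submanifold theory \cite{Tojeiro,ChionTojeiro}.

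Choose comoving coordinates with $\partial_t=AV$ orthogonal to the slices $t=\text{const}$. For vectors $U$ tangent to a slice, $\nabla_UV=\sigma U$, where $3\sigma$ is the expansion. Hence
\begin{equation}\label{Ricci}
R(U_1,U_2)V=U_1(\sigma)U_2-U_2(\sigma)U_1 .
\end{equation}
Taking a trace, the heat flux vanishes exactly when $\sigma=\sigma(t)$, and then $\mathbf Z=0$. Since $\mathbf X\neq0$, the rank of $\mathbf b$ is at least two, so $\hat v\mathbf b=0$ forces $v=0$. The immersion $f$ into $\mathbb E^5$ therefore satisfies
\begin{equation}\label{umb}
\partial_U(f_*V)=\sigma f_*U .
\end{equation}

Enlarge $\mathbb E^5$ to $\mathbb E^7$ by adding an orthogonal plane spanned by null vectors $o,\ell$ with $\ip{o}{\ell}=1$, and set
\begin{equation}\label{lift}
\Psi=o+f-\tfrac12\ip{f}{f}\ell .
\end{equation}
The maps of this form are exactly those with $\ip{\Psi}{\Psi}=0$ and $\ip{\Psi}{\ell}=1$, and they induce the same metric as $f$. Differentiating $\Psi_*V=f_*V-\ip{f}{f_*V}\ell$ and using (\ref{umb}) gives $\partial_U(\Psi_*V)=\sigma\Psi_*U$. Thus $n=\Psi_*V-\sigma\Psi$ depends only on $t$, and
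\begin{equation}\label{n}
\ip{n}{n}=-1,\qquad \ip{n}{\Psi}=0,\qquad \ip{n}{\ell}=-\sigma,\qquad \dot\Psi=A(n+\sigma\Psi).
\end{equation}

Let $\mathbb E^6=n(t_0)^\perp$. The linear equation $\dot{\mathsf T}\eta=\ip{\mathsf T\eta}{\dot n}n$, with $\mathsf T(t_0)$ the inclusion, defines isometries $\mathsf T(t):\mathbb E^6\to n(t)^\perp$. We can then write
\[
\Psi=\mathsf T\psi,\qquad \dot n=\mathsf Tu(t),\qquad \ell=\mathsf Tw(t)+\sigma n .
\]
The last equation in (\ref{n}) becomes $A=\ip{\psi}{u}$ together with $\dot\psi=A\sigma\psi$. So the direction of the null vector $\psi$ does not depend on time. The fact that $\ell$ is constant and null reads
\begin{equation}\label{wu}
\dot w=-\sigma u,\qquad \dot\sigma=-\ip{w}{u},\qquad \sigma^2=\ip{w}{w}.
\end{equation}

Now choose constant null vectors $o',\ell'\in\mathbb E^6$ with $\ip{o'}{\ell'}=1$ and, locally, $1/W:=\ip{\psi}{\ell'}>0$. Their orthogonal complement $\mathbb E^4$ has signature $(+,+,+,\epsilon)$. The vector $\psi_0=W\psi$ is independent of time, and so
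\[
\psi_0=o'+y-\tfrac12\ip{y}{y}\ell'
\]
for a time-independent map $y$ into $\mathbb E^4$. The metric of the slices is $\ip{\dd y}{\dd y}/W^2$, so $y$ is a spacelike hypersurface. From $\ip{\Psi}{\ell}=1$ we get $W=\ip{\psi_0}{w}$, and $A=F/W$ with $F=\ip{\psi_0}{u}$. Writing $w=w_0\ell'+2w_1-2w_2o'$ with $w_1\in\mathbb E^4$, and likewise for $u$, we arrive at
\begin{equation}\label{general}
\dd s^2=\frac{-F^2\dd t^2+\ip{\dd y}{\dd y}}{W^2},\qquad
\begin{aligned}W&=w_0+2\ip{w_1}{y}+w_2\ip{y}{y},\\ F&=u_0+2\ip{u_1}{y}+u_2\ip{y}{y},\end{aligned}
\end{equation}
where (\ref{wu}) takes the form
\begin{equation}\label{ode}
\dot w_\alpha=-\sigma u_\alpha\ \ (\alpha=0,1,2),\qquad \dot\sigma=2(u_0w_2+u_2w_0)-4\ip{u_1}{w_1},\qquad \sigma^2=4\big(\ip{w_1}{w_1}-w_0w_2\big).
\end{equation}
The last relation is preserved by the others.

Conversely, take any spacelike hypersurface $y$ and any solution of (\ref{ode}) with $F,W>0$. Solve $\dot n=\mathsf Tu$ and $\dot{\mathsf T}\eta=\ip{\eta}{u}n$, starting from a unit timelike $n$ and an isometry $\mathsf T$ onto $n^\perp$. This linear system preserves all inner products. By (\ref{wu}), the vector $\ell=\mathsf Tw+\sigma n$ is constant and null. The map $\Psi=\mathsf T\psi_0/W$ is null, with $\ip{\Psi}{\ell}=1$ and $\dot\Psi=(F/W)(n+\sigma\Psi)$. It is therefore of the form (\ref{lift}) and induces (\ref{general}). The flow normal to the slices is shear-free with expansion $-3\dot W/F=3\sigma(t)$, so it is adiabatic by (\ref{Ricci}).

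\medskip\noindent\textbf{Result 2.} \emph{Every shear-free, irrotational, adiabatic fluid of class I with $\mathbf X\neq0$ is locally given by (\ref{general}) and (\ref{ode}). Every such metric describes a shear-free, irrotational, adiabatic fluid of class I.}\medskip

Where $\sigma\neq0$ no integration is left. The equation for $\dot\sigma$ follows from the other two, and
\begin{equation}\label{closed}
\dd s^2=\frac1{W^2}\left[-\frac{\dot W^2\,\dd t^2}{4\big(\ip{w_1}{w_1}-w_0w_2\big)}+\ip{\dd y}{\dd y}\right].
\end{equation}
The hypersurface $y$, which amounts to one function of three variables, is arbitrary. So are the six functions $w_\alpha(t)$, subject to $\ip{w_1}{w_1}>w_0w_2$, $W>0$ and $\dot W\neq0$. If $y$ is a hyperplane we recover the Stephani universes \cite{Stephani}.

In the static case $\sigma=0$, so $w$ is constant and null and we may take $\ell'=w$. Then $W=1$ and $u_2=0$, and the lapse $u_0+2\ip{u_1}{y}$ is an affine function of $y$. For a rotational hypersurface $y=(r\,\mathbf e_r,z(r))$, with $\mathbf e_r\in S^2$, this gives $B^2=1+\epsilon z'^2$ and $A=C_1+C_2z$, the general static sphere of \cite{ON}.

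To obtain the matter variables, let $N$ be the unit normal of $y$, with $\dd N=\kappa_i\,\dd y$ along its principal directions $e_i$. Put $W_N=2\ip{w_1+w_2y}{N}$ and $F_N=2\ip{u_1+u_2y}{N}$. The vector
\[
\mathcal N=\mathsf T\big(N-\ip{N}{y}\ell'\big)-W_N\Psi
\]
has square $\epsilon$ and is orthogonal to $\Psi$, $\dd\Psi$ and $\ell$. Its $\mathbb E^5$ component is thus the unit normal of $f$. Differentiation gives $\dd\mathcal N(e_a)=\lambda_a\,\dd\Psi(e_a)$, with
\begin{equation}\label{lam}
\lambda_i=\kappa_iW-W_N,\qquad \lambda_0=WF_N/F-W_N .
\end{equation}
By (\ref{GC}) the energy-momentum tensor is diagonal, and
\begin{equation}\label{matter}
8\pi\rho=\epsilon(\lambda_1\lambda_2+\lambda_1\lambda_3+\lambda_2\lambda_3),\qquad
8\pi P_1=-\epsilon(\lambda_0\lambda_2+\lambda_0\lambda_3+\lambda_2\lambda_3).
\end{equation}
The pressures $P_2$ and $P_3$ follow by cyclic permutation of $1,2,3$.

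\subsection{$Z=0$, dynamic adiabatic stars}
By a \emph{star} we mean a solution of (\ref{K}) with $Z=0$ on $0\le r\le r_\Sigma$, with a regular centre, $P_r=0$ at $r_\Sigma$, and total mass $M=m(r_\Sigma)\neq0$. The vanishing of $P_r$ is the condition for matching to the Schwarzschild vacuum across a comoving surface \cite{MisnerSharp}. We examine the usual simplifying assumptions in turn.

\begin{itemize}
\item \textbf{$\sigma_1=\sigma_2$, shear-free fluids.}
Take any static star
\[
\dd s^2=-(\bar u_0+2\bar u_1z)^2\dd t^2+(1+z'^2)\dd r^2+r^2\dd\Omega^2,
\]
with $z$ smooth in $r^2$. In (\ref{general}) use the same $y=(r\,\mathbf e_r,z)$, with $\epsilon=1$ and with $w_1,u_1$ along the axis. Then $\kappa_2=\kappa_3=z'/(r\sqrt{1+z'^2})$ and $8\pi P_r=-\lambda_2(\lambda_2+2\lambda_0)$. The surface condition holds if
\begin{equation}\label{bc}
(\kappa_2W-3W_N)F+2WF_N=0\qquad\text{at }r=r_\Sigma .
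\end{equation}
This equation is linear in $u_0$. At the static point $(w_0,w_1,w_2,\sigma)=(1,0,0,0)$ the coefficient of $u_0$ is $\kappa_2$, and $\kappa_2^2=2M/r_\Sigma^3\neq0$.

Keep $u_1=\bar u_1$, choose $u_2(t)$ freely, and solve (\ref{bc}) for $u_0$. Then (\ref{ode}) is a regular system of ordinary differential equations, which we start at the static point. The choice $u_2=0$ reproduces the static star. For small $u_2$ and short times, $F$ and $W$ stay positive, and $\rho$, $P_r$, $P_\perp$ and their derivatives in $r^2$ stay uniformly close to the static ones. By (\ref{lam}) the initial density is exactly the static one, while $\dot\sigma(0)=2u_2(0)$. Thus each such static star gives a family of moving stars with one free function of time, and they collapse if $u_2(0)<0$.

\item \textbf{$a_1=0$, geodesic fluids.}
Set $A=1$ and assume $kR'\neq0$. By (\ref{eqZ}), $Z=0$ means that $\Gamma=R'/B$ depends only on $r$. Write
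\[
\epsilon Q^2=kR^2=1+\dot R^2-\Gamma^2 .
\]
Equations (\ref{eqY}) and (\ref{Bianchi}) give $h=\ddot R/R$, $h-Y_1=\ddot R'/R'$ and $k-X_1=\epsilon QQ'/(RR')$. Condition (\ref{K}) is $k(h-Y_1)=h(k-X_1)$, which becomes $(\ddot R/Q)'=0$. Together with the time derivative of $\epsilon Q^2$, this yields the linear system
\begin{equation}\label{lin}
\ddot R=\nu(t)\,Q,\qquad \dot Q=\epsilon\,\nu(t)\,\dot R .
\end{equation}
Choose $\xi(t)$ and $\zeta(t)$ with $\ddot\xi=\epsilon\nu\dot\zeta$, $\ddot\zeta=\nu\dot\xi$ and $\dot\xi^2-\epsilon\dot\zeta^2=1$. The pairs $(\dot R,Q)=(\dot\xi,\epsilon\dot\zeta)$ and $(\dot\zeta,\dot\xi)$ form a basis of solutions of (\ref{lin}). Hence
\begin{equation}\label{geo}
\dd s^2=-\dd t^2+\frac{R'^2\,\dd r^2}{1+R_1^2-\epsilon R_2^2}+R^2\dd\Omega^2,\qquad R=R_0(r)+R_1(r)\,\xi(t)+R_2(r)\,\zeta(t),
\end{equation}
with $Q=\epsilon R_1\dot\zeta+R_2\dot\xi$. Conversely, any curve with $\dot\xi^2-\epsilon\dot\zeta^2=1$ satisfies the two second-order equations for $\nu=\dot\xi\ddot\zeta-\dot\zeta\ddot\xi$. So (\ref{geo}) is the general solution, with an arbitrary curve and three arbitrary functions of $r$. It is a Lorentzian analogue of the classical Monge surfaces. The matter variables are (\ref{matter}), with $\lambda_0=\epsilon\nu$, $\lambda_1=Q'/R'$ and $\lambda_2=\lambda_3=Q/R$.

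For an explicit star take $\epsilon=1$, $\xi=2L\tau$, $\zeta=-L\tau^2$, $R_0=r$, $R_1=0$ and $R_2=g/L$, where
\[
g=r\left[1+\delta\left(1-r^2/r_\Sigma^2\right)\right],\qquad 0<\delta<\tfrac12,\qquad r_\Sigma<L .
\]
On the domain $\tau^2<r/g$ the line element is
\begin{equation}\label{star}
\dd s^2=-4L^2(1-\tau^2)\dd\tau^2+\frac{(1-g'\tau^2)^2}{1-g^2/L^2}\,\dd r^2+(r-g\tau^2)^2\dd\Omega^2 .
\end{equation}
The centre is regular because $g$ is odd. Since $0<g'\le g/r$, $1\le g/r$ and $g\le r_\Sigma$, the metric is non-degenerate and no shells cross. In terms of the increasing function $j(s)=s\big/\big[L\sqrt{1-\tau^2}\,(1-s\tau^2)\big]$,
\[
\lambda_2=j(g/r),\qquad \lambda_1=j(g'),\qquad \lambda_0=-\tfrac12 j(1).
\]
Therefore $\lambda_1>0>\lambda_0$ and $\lambda_2+2\lambda_0\ge0$, with equality only at $r_\Sigma$. The radial stress is a tension which vanishes at the surface, and $2M=r_\Sigma^3/L^2$. The density is positive and strictly decreases outwards, because $g/r$ and $g'$ do. The quantities
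\begin{gather*}
8\pi(\rho+P_r)=2\lambda_2(\lambda_1-\lambda_0),\qquad 8\pi(\rho-P_r)=2\lambda_2(\lambda_0+\lambda_1+\lambda_2),\\
8\pi(\rho+P_\perp)=(\lambda_1+\lambda_2)(\lambda_2-\lambda_0),\qquad 8\pi(\rho-P_\perp)=(\lambda_1+\lambda_2)(\lambda_2+\lambda_0)+2\lambda_1\lambda_2,\\
8\pi(\rho+P_r+2P_\perp)=-2\lambda_0(\lambda_1+2\lambda_2)
\end{gather*}
are all positive, so the dominant and strong energy conditions hold during the whole evolution. Also $2\mathcal E=(\lambda_0-\lambda_2)(\lambda_2-\lambda_1)\ne0$ for $r>0$. The star is at rest at $\tau=0$, and each shell reaches infinite density in finite proper time, at $\tau^2=r/g$. The limit $\delta=0$ is the Oppenheimer--Snyder ball \cite{OS}.

\item \textbf{$Y_1=cX_1$, isotropy, vanishing complexity and conformal flatness.}
Let $c\neq-\tfrac12$. By (\ref{phys}), condition (\ref{K}) factorizes as
\begin{equation}\label{G}
X_1\,G=0,\qquad G=-2(h-ck)=8\pi P_r+(1+2c)k .
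\end{equation}
For $c=-1$ these are the two known branches of perfect fluids \cite{Stephani,Barnes}. At the surface $G\neq0$, so $X_1$ vanishes nearby. We must exclude a smooth transition to a core with $G=0$.

Let $O$ be the interior of the set $\{X_1=0\}$. On a given slice, let $I=(r_0,r_\Sigma]$ be the largest such interval contained in $O$, and suppose $r_0>0$. The end point $r_0$ lies in the closure of the open set $\{X_1\neq0\}$, so $G=G'=0$ there.

In $O$ we have $Y_1=0$, so the fluid is perfect, with $8\pi\rho=3k$ and, by (\ref{Bianchi}), $k'=0$. Thus $k$ is a non-zero constant on $I$. The Euler equation $P^\dag=-(\rho+P)a_1$ shows that $A(\rho+P)$ is constant on $I$, and it is non-zero at the surface. Equation (\ref{Bianchi}) also gives $\rho^\bullet=-3(\rho+P)\sigma_2$, whereas energy conservation gives $\rho^\bullet=-(\rho+P)(\sigma_1+2\sigma_2)$. Hence $\sigma_1=\sigma_2$ in a neighbourhood of $I$, and (\ref{eqY}) with $Y_1=0$ becomes
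\[
a_1^\dag=a_1(J-a_1).
\]
At $r_0$, the equations $G'=k'=0$ give $P'=0$, and so $a_1=0$. By uniqueness for this differential equation, $a_1=0$ on $I$. Then $P$ is constant on $I$, and therefore zero. It follows that $G(r_0)=(1+2c)k\neq0$, a contradiction. So $X_1=Y_1=0$ in the whole star.

\item \textbf{Uniform density, and shear-free geodesic fluids.}
If $\rho'=0$, then (\ref{phys}) and (\ref{Bianchi}) give $(R^3X_1)'=0$, so $X_1=0$ by regularity, as noted in \cite{ON}. Then $k=k(t)\neq0$, and (\ref{K}) gives $Y_1=0$. If the fluid is both shear-free and geodesic, (\ref{eqY}) gives $Y_1=0$, which is the case $c=0$ above.
\end{itemize}

\noindent\textbf{Result 3.} \emph{A star satisfying (\ref{cfam}) with $c\neq-\frac12$, or having uniform density, or being both shear-free and geodesic, is a conformally flat perfect fluid with $\rho=\rho(t)$. Neither vanishing shear nor geodesic motion alone has this consequence. The corresponding general solutions are (\ref{general}) and, where $kR'\neq0$, (\ref{geo}), and both contain collapsing stars of non-uniform density.}\medskip

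The exception $c=-\frac12$ is real. The static solution $A=z=\sqrt{1+2r^2}$ has $k=-2h=4/(1+6r^2)$, so $P_r\equiv0$ and $Y_1=-X_1/2\not\equiv0$. The surface condition is also needed: the unbounded Kohler--Chao fluid is isotropic and inhomogeneous, and every solution (\ref{geo}) with $\nu=0$ has $Y_1=0$.

\subsection{The dissipative case: $Z\neq0$}
A shear-free sphere can be written as
\begin{equation}\label{iso}
\dd s^2=W^{-2}\left(-F^2\dd t^2+\dd r^2+r^2\dd\Omega^2\right),
\end{equation}
where $W$ and $F$ are now arbitrary positive functions of $t$ and $x=r^2$. In this subsection we define
\[
\sigma=-\dot W/F,\qquad w_0=W-xW_x,\quad w_2=W_x,\qquad u_0=F-xF_x,\quad u_2=F_x .
\]
Substitution in (\ref{eqX})--(\ref{eqZ}) gives
\begin{gather}
k=\sigma^2+4w_0w_2,\qquad h-k=\frac WF\big[\dot\sigma-2(u_0w_2+u_2w_0)\big],\label{kh}\\
X_1=-4xWW_{xx},\qquad Y_1-X_1=4xW^2F_{xx}/F,\qquad Z^2=4xW^2\sigma_x^2,\label{XYZ}
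\end{gather}
and condition (\ref{K}) becomes
\begin{equation}\label{master}
kF_{xx}+\big[\dot\sigma-2(u_0w_2+u_2w_0)\big]W_{xx}+F\sigma_x^2=0 .
\end{equation}
We assume $k\neq0$ and distinguish three situations.

\begin{enumerate}
\item \textbf{$X_1=0$.} Here $W=w_0(t)+w_2(t)x$, and (\ref{master}) is $kF_{xx}=-F\sigma_x^2$. Since $(\sigma F)_{xx}=0$ and $k_x=2\sigma\sigma_x$,
\[
(F^2\sigma_x)_x=-\sigma FF_{xx}=F^2\sigma_x\,\frac{k_x}{2k}.
\]
So $F^4\sigma_x^2/k$ depends only on $t$, which is the first integral found in \cite{ON}. This quantity equals $-F^3F_{xx}$, and $(F^2)_{xxx}=2F^{-2}(F^3F_{xx})_x$. Hence $F^2=q=q_0+q_1x+q_2x^2$, with coefficients depending on $t$. For any such $F$, the identity $q_x^2-4q_2q=q_1^2-4q_0q_2$ gives
\[
F^3(kF_{xx}+F\sigma_x^2)=\dot w_2^2\,q-\dot w_2\dot Wq_x+q_2\dot W^2-w_0w_2(q_1^2-4q_0q_2).
\]
The right side does not depend on $x$, so it can be evaluated at $x=0$. The general solution is
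\begin{equation}\label{cyc}
\dd s^2=\frac{-(q_0+q_1r^2+q_2r^4)\,\dd t^2+\dd r^2+r^2\dd\Omega^2}{(w_0+w_2r^2)^2},
\end{equation}
where the five functions of time obey one relation, linear in $q_0$:
\begin{equation}\label{rel}
w_0w_2\,(q_1^2-4q_0q_2)=\dot w_2^2\,q_0-\dot w_0\dot w_2\,q_1+\dot w_0^2\,q_2 .
\end{equation}
The radiating models of \cite{Naidu,Jaryal,ON} all belong to the subcase of constant $w_2/w_0$. (For the second family of \cite{ON}, equation (\ref{rel}) requires the factor $\sqrt2$ in the denominator of the lapse to be $2$.)

\item \textbf{Conformally flat or geodesic fluids, with $W_{xx}\neq0$.} Introduce the derivative $D=\partial_t+(F\sigma_x/W_{xx})\partial_x$. Then
\begin{equation}\label{char}
Dw_0=-\sigma u_0,\qquad Dw_2=-\sigma u_2,\qquad D\sigma=2(u_0w_2+u_2w_0)-kF_{xx}/W_{xx}.
\end{equation}
The first two equations are identities which follow from $\dot W=-\sigma F$. The third is (\ref{master}). The system closes in both cases. Conformal flatness means $F=u_0(t)+u_2(t)x$, and (\ref{char}) is then linear. For geodesic flow we take $F=W$, and it becomes
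\[
Dw_0=-\sigma w_0,\qquad Dw_2=-\sigma w_2,\qquad D\sigma=-\sigma^2 .
\]

Label the integral curves of $D$ by $\chi$. Then $(w_0,w_2,\sigma)(t,\chi)$ is a one-parameter family of solutions of these ordinary differential equations. Since $\partial_xw_0+x\,\partial_xw_2=0$, the function $W$ is the envelope
\begin{equation}\label{env}
W=w_0+w_2x,\qquad \partial_\chi w_0+x\,\partial_\chi w_2=0 .
\end{equation}
It is non-degenerate, meaning that $\partial_\chi w_2\neq0$ and $\partial_\chi^2w_0+x\,\partial_\chi^2w_2\neq0$. Indeed, these two quantities equal $W_{xx}\,\partial_\chi x$ and $-W_{xx}(\partial_\chi x)^2$.

Conversely, take any non-degenerate family of solutions, and let (\ref{env}) define $\chi(t,x)$ and $W$. Then $W_x=w_2$, $\dot W=-\sigma F$ and $W_{xx}\neq0$. The time derivative at fixed $\chi$ agrees with $D$ on the independent functions $t$ and $w_2$, so it equals $D$. Hence (\ref{char}) holds, and so does (\ref{master}).

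Integrating the ordinary differential equations, the general solution is the envelope in $\chi$ of
\begin{align}
W&=\frac{p_0+p_1r^2}{p_2+p_3t} &&\text{(geodesic, }F=W),\label{envgeo}\\
W&=p_0W_{(0)}+p_1W_{(1)}+p_2W_{(2)} &&\text{(conformally flat)},\label{envcf}
\end{align}
with arbitrary functions $p_\alpha(\chi)$. Here the $W_{(\alpha)}$ are the functions $w_0+w_2r^2$ for a basis of solutions of the linear system.

For $F=1$ this basis is $1$, $t$, $r^2-t^2$, and (\ref{envcf}) solves in general the equation whose similarity solutions are sought in \cite[Eq.~(27)]{PBG} and \cite{Maharaj}. It parallels Cartan's description of conformally flat Euclidean hypersurfaces as envelopes of spheres \cite{Cartan}. As a geodesic example, $W=(2\chi+\chi^2r^2)/(1-\chi^2t)$ has the envelope $1/W=\frac12\big(\sqrt{r^4-4t}-r^2\big)$ for $t<0$. This is a non-separable collapse with heat flux and a regular centre.

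\item \textbf{$Y_1=cX_1$, with a regular centre.} By (\ref{XYZ}), equations (\ref{cfam}) and (\ref{K}) are
\begin{equation}\label{CK}
G\,W_{xx}=2W\sigma_x^2,\qquad F_{xx}=(1-c)\,FW_{xx}/W,
\end{equation}
with $G$ defined in (\ref{G}). By (\ref{kh}), $G$ and $\sigma_x$ contain derivatives of $W$ and $F$ of order at most two, and at most one in $x$. Where $G\neq0$, the system is therefore in Cauchy--Kovalevskaya form with respect to $x$, and $x=0$ is an ordinary initial line.

Fix the coordinates by taking $t$ to be the central proper time and $W(t_0,0)=1$. Let $\rho_c(t)$, $P_c(t)$ and $3\sigma_c(t)$ be the central density, pressure and expansion. By (\ref{phys}) and (\ref{kh}), they are equivalent to the Cauchy data $(W,F,W_x,F_x)=(w_0,u_0,w_2,u_2)$ at $x=0$:
\[
w_0=u_0=e^{-\int_{t_0}^t\sigma_c\,\dd t},\qquad 4w_0w_2=\tfrac{8\pi}3\rho_c-\sigma_c^2,\qquad 2w_0(u_2+w_2)=\dot\sigma_c+4\pi(\rho_c+P_c).
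\]
At the centre $3G=8\pi[3P_c+(1+2c)\rho_c]$. If this is non-zero and the data are analytic, there is a unique local solution analytic in $(t,x)$. It carries heat flux whenever $\dot\rho_c+3\sigma_c(\rho_c+P_c)\neq0$, since that expression vanishes for an adiabatic fluid.
\end{enumerate}

\noindent\textbf{Result 4.} \emph{Consider shear-free Karmarkar spheres with $k\neq0$, heat flux being allowed. Those with $X_1=0$ are exactly (\ref{cyc})--(\ref{rel}). Where $X_1\neq0$, the geodesic and the conformally flat ones are exactly the non-degenerate envelopes of (\ref{envgeo}) and (\ref{envcf}). For each $c$, any analytic $\rho_c\neq0$, $P_c$ and $\sigma_c$ with $3P_c+(1+2c)\rho_c\neq0$ determine a unique analytic solution with $Y_1=cX_1$ near the centre.}

\section{Final remarks}
The dynamic Karmarkar condition can be integrated much further than its differential form suggests. Without any symmetry, the shear-free, irrotational, adiabatic solutions are generated by one fixed hypersurface of a flat four-dimensional space and a few functions of time. The static spheres and the Stephani universes are two special cases.

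For bounded adiabatic stars, each assumption examined in \cite{ON} does force a conformally flat perfect fluid of uniform density, although not necessarily a static one. The conjectured extension to every simplifying assumption is false. Vanishing shear and geodesic motion, taken separately, leave free functions, and (\ref{star}) is an elementary counterexample which satisfies the dominant and strong energy conditions.

Some questions are left open. When $\det\mathbf X$ vanishes, or $\Phi$ vanishes on an open set, we do not claim that (\ref{tensor}) is sufficient. For dissipative spheres with isotropic pressure or vanishing complexity we have existence and uniqueness, but no closed form. We have not imposed an equation of state or a transport equation, nor matched the dissipative solutions to a Vaidya exterior. These requirements are now conditions on the free functions found above.

\end{document}
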